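# Quadratic Equations without Random Coefficients: Wirtinger Flow for Every Balanced Overdetermined System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Wirtinger flow and its successors rests on randomness in the equations. This paper allows worst-case equations and places the randomness in the signal. We consider any system of at least $n\operatorname{polylog}n$ real quadratic equations in $n$ unknowns that satisfies an easily checked balance condition, the analogue of being a tight frame. When the data come from a Gaussian vector, local descent on the least-squares loss with an annealed penalty reaches relative residual $o(1)$ in polynomial time. No restricted isometry, expansion or uniqueness is assumed. Every near-solution of nearly minimal norm is shown to differ from the signal by an approximate symmetry of the equations.

For phase retrieval we obtain more. For every tight frame, a sufficiently large constant effective redundancy allows the data to be fitted to any fixed accuracy with $O(\log^2n)$ matrix–vector products. If the frame is also stable, an arbitrary signal with a small random perturbation is recovered exactly, at a geometric rate.

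## 1 Introduction

Consider the system

$$
y_r=\sqrt n\;z^TQ_rz,\qquad r=1,\dots,m, \tag{1.1}
$$

where $Q_1,\dots,Q_m$ are known real symmetric matrices and $z\in\mathbb R^n$ is unknown. Phase retrieval, blind deconvolution and low-rank matrix recovery all have this form. The general problem is NP-hard.

Candès, Li and Soltanolkotabi [7] showed that a spectral initialization followed by gradient descent solves phase retrieval when the sampling vectors are Gaussian. They proved a similar result for random diffraction masks. Their sample sizes have since been brought down to the optimal order [10, 19]. The coefficients in an application, however, are usually fixed by an instrument and are not drawn from either model. Which overdetermined quadratic systems can a method of this kind solve?

We show that, for typical signals and up to a small residual, it solves every balanced one. Such a system may have exponentially many well-separated near-solutions, so the algorithm cannot in general be steered toward the planted signal. Its loss may also have bad local minima. The proof first describes all the near-solutions, and then shows that annealing finds one.

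## 2 Algorithm: Annealed Wirtinger Flow

### 2.1 A penalized non-convex objective

Write $q(u,v)=\sqrt n\,(u^TQ_rv)_{r\le m}$ and $q(u)=q(u,u)$. The data are $y=q(x)$. For $\Lambda\ge0$ define

$$
F_\Lambda(z)=\|q(z)-y\|^2+\Lambda D(z),\qquad D(z)=2\|z\|^2-\langle y,q(z)\rangle .
$$

The first term is the loss of [7]. The penalty equals $z^T(2I-Y)z$, where $Y=\sqrt n\sum_ry_rQ_r$ is the matrix used in spectral initialization. A large $\Lambda$ therefore plays the role of that initialization.

Call $z$ *$\delta$-stationary* for $F$ if $\|\nabla F(z)\|\le\delta$ and $\nabla^2F(z)\succeq-\delta I$.

**Algorithm 1** (parameter $\delta$).

1. Set $z=0$ and $\Lambda=\delta^{-1/25}$.
2. Decrease $F_\Lambda$ from the current point, by gradient steps and negative-curvature steps, until $z$ is $\delta$-stationary. Record $z$.
3. Halve $\Lambda$. If $\Lambda\ge\delta^{-1/50}$, return to step 2.
4. Output the recorded point with the smallest residual.

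### 2.2 Why annealing helps

Let $\tau=n^{-1}\operatorname{tr}$. For matrices, write $\langle A,B\rangle=\tau(A^TB)$ and $\|A\|_2^2=\langle A,A\rangle$, and let $\|A\|$ be the operator norm. The energy

$$
\mathcal E(A)=\frac12\sum_r\|Q_rA-AQ_r\|_2^2
$$

measures how far $A$ is from commuting with the equations. If $U$ is a fixed orthogonal matrix and $x\sim\mathcal N(0,I/n)$, then

$$
\mathbb E\|q(Ux)-q(x)\|^2=4\,\mathcal E(U). \tag{2.1}
$$

Thus orthogonal matrices of small energy are ambiguities of the problem.

The rest of this subsection is heuristic. The penalty forces $z\approx Hx$ for a matrix $H$ of small energy, and then

$$
F_\Lambda(z)\approx2\|H^TH-I\|_2^2+2\Lambda\,\mathcal E(H).
$$

This is a matrix version of the Ginzburg–Landau functional. It can have local minima at which $H$ is far from orthogonal, but only if $\Lambda\mathcal E(H)$ is large. In that case halving $\Lambda$ lowers the objective by a definite amount, and this can happen only a limited number of times.

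## 3 Main Results

### 3.1 Solving every balanced system

Throughout, $C$ and $c$ are positive absolute constants, and $a\lesssim b$ means $a\le Cb$.

**Definition 3.1.** Let $G_{rr'}=\operatorname{tr}(Q_rQ_{r'})$. The system is *$\delta$-balanced* if

$$
\sum_rQ_r^2\preceq I,\qquad \operatorname{tr}G\ge(1-\delta)n,\qquad G\preceq\delta I .
$$

The first two conditions say that almost all directions are measured with equal strength. The third says that there are at least about $n/\delta$ independent equations.

For example, let $E_1,\dots,E_m$ be a Frobenius-orthonormal basis of any space of symmetric matrices, with $m\ge n/\delta$. The average eigenvalue of $\sum_rE_r^2$ is $m/n$. If its largest eigenvalue is at most $(1+\delta)m/n$, the system is $\delta$-balanced after scaling.

**Theorem 3.2.** *Consider any $\delta$-balanced system with $\delta\le c(\log n)^{-100}$, and let $x\sim\mathcal N(0,I/n)$. With probability at least $1-Cn^{-2}$, Algorithm 1 stops after $\operatorname{poly}(n)$ steps, and its output obeys*

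$$
\|q(z)-y\|\le\epsilon\|y\|,\qquad \|z\|^2\le1+\epsilon,\qquad\text{where }\ \epsilon=C\big(\log(1/\delta)\big)^{-1/8}.
$$

The next theorem says that (2.1) accounts for all the ambiguity.

**Theorem 3.3.** *Under the same assumptions, fix $\epsilon\in[\delta^{1/200},1/2]$. There is a set $\mathcal U$ of orthogonal matrices, independent of $x$, such that*

$$
\log|\mathcal U|\le C\delta n\log(1/\epsilon),\qquad \mathcal E(U)\le C\epsilon^{1/2}\quad(U\in\mathcal U),
$$

*and the following holds with probability at least $1-Cn^{-2}$. Every $z$ with $\|q(z)-y\|\le\epsilon$ and $\|z\|^2\le1+\epsilon$ obeys*

$$
\min_{U\in\mathcal U}\|z-Ux\|\le C\epsilon^{1/4}.
$$

Both theorems concern approximate solutions for random signals. Some such restriction is to be expected. Any system in $\delta n$ further variables can be scaled and appended to a $\delta$-balanced system, and the result is $2\delta$-balanced. The rate in Theorem 3.2 is slow, and we do not know whether it can be made polynomial in $\delta$. None of the exponents in this paper is optimized or meant to be of practical size.

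### 3.2 Comparison with earlier work

The guarantees in [6, 7, 9, 10, 19, 25] give exact recovery of arbitrary signals, but from random measurements. The deterministic frameworks of Yonel and Yazıcı [27] and McRae [23] assume isometry or certificate conditions that force uniqueness. Deterministic matrix completion has been analyzed for expanding sampling graphs [5], and specially designed masks are treated in [20]. Johnston, Lovitz and Vijayaraghavan [21] handle generic systems with order $n^2$ equations.

The closest results on general quadratic maps come from cryptography. Barak, Brakerski, Komargodski and Kothari [2] distinguish the outputs of sufficiently long worst-case quadratic maps from random, without finding a preimage. Barak, Hopkins, Jain, Kothari and Sahai [3] invert quadratic maps drawn from suitable distributions. Barvinok and Rudelson [4] use the invariant $\sum_rE_r^2$ to prove solvability of strongly underdetermined systems. To our knowledge, Theorem 3.2 is the first algorithmic guarantee that covers all balanced systems of near-linear size.

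Moving the randomness to the signal is familiar in compressed sensing [8]. Dudeja and Bakhshizadeh [14] use Gaussian signals to study message passing for phase retrieval with randomly subsampled Hadamard matrices. The link between instability and poor connectivity is developed in [11, 17, 18]. Theorem 3.3 is a statement of that kind which needs neither analyticity nor an assumption of local stability.

## 4 Theory for Phase Retrieval with Arbitrary Frames

For phase retrieval, a variant of the method removes the logarithms and has polynomial dependence on the accuracy.

Let $a_1,\dots,a_m\in\mathbb C^n$ be nonzero vectors with $\sum_ra_ra_r^*=I$. Let $A$ have rows $a_r^*$, put $\mathcal A(X)=(a_r^*Xa_r)_r$, and let $y=|Ax|^2$. Write $\operatorname{dist}$ for the distance up to a global phase. Define the *effective redundancy* $R$ by

$$
\frac1R=\frac1n\sum_{r,r'}\frac{|a_r^*a_{r'}|^4}{\|a_r\|^2\|a_{r'}\|^2}.
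$$

One has $1\le R\le\min(m/n,n)$, and repeating measurements does not increase $R$.

Define the *gap* $\theta\in[0,1]$ by letting $1-\theta$ be the larger of the second eigenvalue of $\big(|a_r^*a_{r'}|^2/\|a_r\|\|a_{r'}\|\big)$ and the top eigenvalue of $\big((a_r^*a_{r'})^2/\|a_r\|\|a_{r'}\|\big)$. Following [13, 15], call the frame *$\kappa$-stable* if

$$
\|\mathcal A(zz^*-uu^*)\|_1\ge\kappa^{-1}\|zz^*-uu^*\|_*\quad\text{for all }z,u,
$$

where $\|\cdot\|_*$ is the trace norm.

The initialization solves PhaseLift [9] approximately by matrix multiplicative weights [1], and samples from the result.

**Algorithm 2** (parameter $\delta$). Set $S_1=0$, $N=\lceil\delta^{-2}\log n\rceil$, $\ell=\lceil\delta^{-2}\rceil$ and $p=y/\|y\|_1$. For $i=1,\dots,N$, draw an $n\times\ell$ standard complex Gaussian matrix $\Xi$ and put

$$
Z=e^{S_i/2}\Xi,\qquad X_i=\frac{ZZ^*}{\|Z\|_F^2},\qquad S_{i+1}=S_i+\delta\sum_r\operatorname{sign}(p_r-a_r^*X_ia_r)\,a_ra_r^* .
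$$

Choose $i$ minimizing $\|p-\mathcal A(X_i)\|_1$. Set $X=\|y\|_1X_i$ and output $z_0\sim\mathcal{CN}(0,X)$.

This takes $O(\delta^{-5}\log^2n)$ applications of $A$ and $A^*$.

**Theorem 4.1.** *Let $\epsilon\in(0,1)$ and $\delta=(\epsilon/2)^C$. Take any frame with $R\ge1/\delta$, and let $x\sim\mathcal{CN}(0,I/n)$. Starting from Algorithm 2, run a prescribed number $O(\log(2/\epsilon))$ of the updates*

$$
z\leftarrow z-\sum_r\frac{|a_r^*z|^2-y_r}{|a_r^*z|^2+y_r}\,a_ra_r^*z. \tag{4.1}
$$

*Then $\mathbb E\big\||Az|^2-y\big\|_1\le\epsilon$. If $\theta>0$, then also $\mathbb E\operatorname{dist}(z,x)\le\epsilon/\sqrt\theta$.*

**Theorem 4.2.** *Let $\epsilon,\sigma\in(0,1)$ and $\delta=(\epsilon\sigma/2\kappa)^C$. Take any $\kappa$-stable frame with $R\ge1/\delta$ and any $x_0$ with $\|x_0\|\le1$. Let $x=x_0+\sigma\xi$, where $\xi\sim\mathcal{CN}(0,I/n)$. Starting from Algorithm 2, set $z_1=A^*(\sqrt y\odot\operatorname{sgn}Az_0)$ and*

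$$
z_{j+1}=z_j-\frac{\big\||Az_j|^2-y\big\|_1}{9\|y\|_1}\sum_r\operatorname{sign}\big(|a_r^*z_j|^2-y_r\big)\,a_ra_r^*z_j .
$$

*With probability at least $1-\epsilon$, for all $j\ge1$,*

$$
\operatorname{dist}(z_j,x)\le\Big(1-\frac1{36\kappa^2}\Big)^{(j-1)/2}\|x\|.
$$

Thus, above a constant redundancy, every frame that determines signals stably also allows fast exact recovery of perturbed signals.

Direct computation gives $R$ in several physical models.

- **Defocus.** For $n$ an odd prime and the $L\le n$ deterministic masks $e^{2\pi i\ell t^2/n}$, one has $R\ge L/2$ and $\theta\ge1-1/L-n^{-1/2}$.
- **One unmasked pattern.** For a known support $\Omega$ in a finite abelian group, $1/R=|\Omega|^{-3}\,\#\{(a,b,c,d)\in\Omega^4:a+b=c+d\}$.
- **Ptychography.** For all time–frequency shifts $\pi w$ of a unit probe $w$, $1/R=n^{-1}\sum_\pi|\langle w,\pi w\rangle|^4$.

A solid square support has $R\approx9/4$ and is not covered. The proofs for this section are in Appendix A.

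## 5 Proofs

### 5.1 Preliminaries

Put $M=\delta^{-1/200}$, so that $M\ge C\sqrt{\log n}$. An orthogonal change of the equations lets us assume $m\le n^2$. Definition 3.1 then gives $n\ge1/(2\delta)$. The symbols $\gamma,\gamma_1,\gamma_2,\dots$ denote independent $\mathcal N(0,I/n)$ vectors.

Let $N_u=\sqrt n\,[Q_1u,\dots,Q_mu]$, so that $q(u,v)=N_u^Tv$. Define

$$
\Phi(A)=\sum_rQ_rAQ_r,\qquad J(u,v)=N_uN_v^T=n\Phi(uv^T),\qquad T(u,v,w)=N_wq(u,v)=J(w,u)v .
$$

We have $\|N_u\|_F^2\le n\|u\|^2$ and $\mathbb EN_\gamma^TN_\gamma=G$. Hence

$$
\mathbb E\|q(u,\gamma)\|^2\le\|u\|^2,\qquad \mathbb E\|N_\gamma\lambda\|^2\le\delta\|\lambda\|^2,\qquad \mathbb E\|J(u,\gamma)\|_2^2\le\delta\|u\|^2. \tag{5.1}
$$

The map $\Phi$ is self-adjoint and is a contraction for both $\|\cdot\|$ and $\|\cdot\|_2$. Expanding the commutators gives

$$
0\le\langle A,A-\Phi A\rangle-\mathcal E(A)\le\delta\|A\|^2. \tag{5.2}
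$$

We use two standard properties of the energy. First,

$$
\mathcal E(AB)^{1/2}\le\|A\|\,\mathcal E(B)^{1/2}+\|B\|\,\mathcal E(A)^{1/2}.
$$

Second, applying an odd $\lambda$-Lipschitz function to the singular values of $A$ multiplies $\mathcal E(A)$ by at most $\lambda^2$. To see this, write the commutator of $Q_r\oplus Q_r$ with the symmetric dilation of $A$ in an eigenbasis of that dilation.

Let $\rho=q(z)-y$, and let $D(z,w)$ be the bilinear form of $D$. The derivatives of the objective are

$$
F_\Lambda'(z)[w]=4\langle\rho,q(z,w)\rangle+2\Lambda D(z,w), \tag{5.3}
$$

$$
F_\Lambda''(z)[w,w]=8\|q(z,w)\|^2+4\langle\rho,q(w)\rangle+2\Lambda D(w). \tag{5.4}
$$

### 5.2 Expectation and concentration

For $u(\gamma)=\sqrt n\,(\gamma^TB_r\gamma)_r$, Wick's formula gives

$$
\mathbb E\|u(\gamma)\|^2=\frac1n\sum_r(\operatorname{tr}B_r)^2+2\sum_r\Big\|\frac{B_r+B_r^T}2\Big\|_2^2. \tag{5.5}
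$$

When $B_r=A^TQ_rA'$, the first term is at most $\delta\|A\|^2\|A'\|^2$, because $G\preceq\delta I$.

Define the convex set of *flat* vectors

$$
\mathcal F=\{u:\|u\|\le2,\ \|N_u\|\le M\}.
$$

If $u$ is flat, then $\|q(u,v)\|\le M\|v\|$ for all $v$. For a fixed contraction $A$, the matrix $N_{A\gamma}$ is a Gaussian series with both variance matrices bounded by $I$. By [26, Theorem 1.5], its norm exceeds $t$ with probability at most $(n+m)e^{-t^2/2}$. Therefore

$$
\mathbb P(A\gamma\notin\mathcal F)\le n^{-20}. \tag{5.6}
$$

We need concentration for functions that depend weakly on the signal. Let $x$ and $\Theta$ be jointly distributed. Say that $\Theta$ has *cost* at most $a$, where $a\ge1/n$, if for some probability measure $\nu$

$$
\mathrm{KL}\big(\operatorname{law}(x,\Theta)\,\big\|\,\mathcal N(0,I/n)\otimes\nu\big)\le an .
$$

Write $\mathbb E_0$ for expectation over a fresh Gaussian signal with $\Theta$ held fixed. The following lemma is a standard tool in adaptive data analysis; see [24].

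**Lemma 5.1.** *If $\Theta$ has cost at most $a$ and each $\Psi_\theta$ is $\lambda$-Lipschitz, then*

$$
\mathbb E|\Psi_\Theta(x)-\mathbb E_0\Psi_\Theta|^2\lesssim\lambda^2a .
$$

*When $\Psi_\theta\ge0$, one may replace $\mathbb E_0\Psi_\Theta$ by $(\mathbb E_0\Psi_\Theta^2)^{1/2}$.*

*Proof.* Under the product measure, Gaussian concentration gives $\mathbb E\exp\big(n|\Psi-\mathbb E_0\Psi|^2/4\lambda^2\big)\le3$. Now apply the inequality $\mathbb E_Pf\le\mathrm{KL}(P\|P')+\log\mathbb E_{P'}e^f$. The last claim holds because the Gaussian variance is at most $\lambda^2/n$. ∎

**Lemma 5.2.** *Let $\Theta$ have cost at most $a$, and let $A_0=I,A_1,\dots,A_9$ be $\Theta$-measurable contractions. There is a random vector $x'$ such that all $A_ix'$ are flat and $\mathbb E\|x-x'\|^2\lesssim a$. If $u(\gamma)$ is a linear combination of the $q(A_i\gamma,A_j\gamma)$ with coefficients bounded by $\lambda$, then*

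$$
\mathbb E\Big(\|u(x')\|-(\mathbb E_0\|u\|^2)^{1/2}\Big)^2\lesssim\lambda^2M^2a .
$$

*Proof.* Let $\pi$ be the nearest-point projection onto the convex set $\{v:A_iv\in\mathcal F\text{ for all }i\}$, and put $x'=\pi x$. The functions $\|v-\pi v\|$ and $\|u(\pi v)\|$ have Lipschitz constants $1$ and $O(\lambda M)$. By (5.6), $\pi\gamma=\gamma$ except with probability $O(n^{-20})$. This event contributes negligibly to the second moments, since $\|u(v)\|\lesssim\lambda\sqrt n\|v\|^2$. Apply Lemma 5.1. ∎

The same projection, together with (5.5) and Gaussian concentration, shows that

$$
\Omega_0=\big\{x\in\mathcal F,\ \big|\|y\|^2-2\big|\le1/M\big\}
$$

has probability at least $1-n^{-2}$.

### 5.3 Integration by parts for an arbitrary function of the signal

Put $\mathcal Z=\{z:\|z\|\le M,\ \|q(z)\|\le M^2\}$. We work in the following setting.

> **Setting S.** The signal $x$ is Gaussian conditioned on a subset of $\Omega_0$ of probability at least $n^{-2}$. The vector $z=z(x)\in\mathcal Z$ is an arbitrary measurable function of $x$.

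An *error* is a random quantity whose absolute value has expectation $O(M^{-10})$. We write $\approx$ for equality up to an error. By Markov's inequality, any bounded number of errors are simultaneously $O(M^{-10})$ with positive probability.

This setting yields statements that are uniform in $z$. Suppose that the signals in $\Omega_0$ admitting a bad $z\in\mathcal Z$ have probability at least $n^{-2}$. Condition on them and select a bad $z$ measurably. It is then enough to exhibit one realization in which $z$ is not bad.

Put $s=M^{30}$ and $L=M^{15}$, and define

$$
\Theta=(z+s\gamma_1,\ x+s\gamma_2),\qquad Z=(Z_1,Z_2,Z_3)=(z+s\gamma_3,\ z+s\gamma_4,\ x+s\gamma_5).
$$

The conditioning contributes at most $2\log n$ to the relative entropy. Each noisy observation contributes at most $nM^2/2s^2$. So $(\Theta,Z)$ has cost $a\lesssim M^{-58}$.

These observations say very little about $x$, but they determine $J(z,x)$ accurately. Indeed, let $K=J(z+s\gamma_1,x+s\gamma_2)$. By (5.1) and the flatness of $x$,

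$$
\mathbb E\|K-J(z,x)\|_2^2\lesssim\delta s^4=M^{-80},\qquad \mathbb E\|K\|_2^2\lesssim M^4. \tag{5.7}
$$

Let $P$ be the spectral projection of $K^TK$ onto $[0,L^2]$, and set

$$
H=KP .
$$

Then $H$ is $\Theta$-measurable, $\|H\|\le L$, and $\mathbb E\,\tau(I-P)\lesssim M^{-26}$. Lemma 5.1 also gives

$$
\|Ax\|^2\approx\|A\|_2^2\quad\text{for $\Theta$-measurable $A$ with }\|A\|\lesssim L,\ \ \mathbb E\|A\|_2^2\lesssim M^4. \tag{5.8}
$$

The next lemma is the identity that Gaussian integration by parts would suggest if $z$ were a smooth function of $x$. Adding large noise to the arguments of a multilinear map is an idea from Latała's entropy estimates for Gaussian chaoses [22]. Here we first subtract the linear terms that would make the noise visible.

**Lemma 5.3.** *For every $\Theta$-measurable contraction $B$,*

$$
\langle q(z),q(x,Bx)\rangle\approx2\langle z,HBx\rangle .
$$

*Proof.* By trilinearity,

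$$
\begin{aligned}
&\big[T(Z_1,Z_2,Z_3)-K^T(Z_1+Z_2)\big]-\big[T(z,z,x)-2K^Tz\big]\\
&\qquad=s\big(J(z,x)-K\big)^T(\gamma_3+\gamma_4)+s^2J(x,\gamma_3)\gamma_4+sN_{\gamma_5}q(Z_1,Z_2).
\end{aligned}
$$

By (5.1) and (5.7), the right side has mean square $O(\delta s^6)=O(M^{-20})$.

The vector $v=PT(z,z,x)-2H^Tz$ has norm at most $M^3+2LM\le3M^{16}$. Apply $P$ to the first bracket and project the result onto the ball of radius $3M^{16}$. This gives a function $\tilde v$ of $(\Theta,Z)$ with $\mathbb E\|v-\tilde v\|^2\lesssim M^{-20}$. Lemma 5.1 yields

$$
\mathbb E|\langle Bx,\tilde v\rangle|\lesssim M^{16}\sqrt a\lesssim M^{-13}.
$$

Hence $\langle Bx,v\rangle\approx0$.

Lemma 5.1 also gives $\mathbb E\|(I-P)Bx\|\lesssim M^{-13}$. Since $\|T(z,z,x)\|\le M^3$, the factor $P$ in front of $T$ may be dropped at the price of an error. Finally, $\langle Bx,T(z,z,x)\rangle=\langle q(z),q(x,Bx)\rangle$. ∎

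### 5.4 The penalty controls the structure

**Lemma 5.4.** *In Setting S, up to an error,*

$$
c\big(\|z-Hx\|^2+\mathcal E(H)\big)\le D(z).
$$

*Proof.* Lemma 5.3 with $B=I$ gives $\frac12D(z)\approx\|z\|^2-\langle z,Hx\rangle$. By (5.7),

$$
\|H\|_2^2=\langle H,K\rangle\approx\langle H,J(z,x)\rangle=\langle z,\Phi(H)x\rangle .
$$

Put $\Delta=(H-\Phi H)/2$ and $A=H-\Delta$. These two relations and (5.8) give

$$
\tfrac12D(z)\approx\|z\|^2-2\langle z,Ax\rangle+\|H\|_2^2\approx\|z-Ax\|^2+2\langle H,\Delta\rangle-\|\Delta\|_2^2 .
$$

The spectrum of $(1-\Phi)/2$ lies in $[0,1]$, so $\|\Delta\|_2^2\le\langle H,\Delta\rangle$. The right side is thus at least $\|z-Ax\|^2+\langle H,\Delta\rangle$. To conclude, use $\mathcal E(H)\le2\langle H,\Delta\rangle$ and $\|Hx-Ax\|^2\approx\|\Delta\|_2^2$. ∎

By the selection argument of Section 5.3, there is an event $\Omega_1\subset\Omega_0$ of probability at least $1-2n^{-2}$ on which

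$$
D(z)\ge-CM^{-10}\quad\text{for all }z\in\mathcal Z. \tag{5.9}
$$

On this event, for $1\le\Lambda\le M^8$,

$$
F_\Lambda(z)\le3\quad\Longrightarrow\quad\|z\|+\|q(z)\|\lesssim1\ \text{ and }\ \Lambda D(z)\ge-CM^{-2}. \tag{5.10}
$$

To see this, put $t=\max(1,\|q(z)\|)$. Since $D(z)\le3$, we have $\|z\|^2\lesssim t$, and so $z/\sqrt t\in\mathcal Z$. Then (5.9) gives $(t-2)_+^2\le3+CtM^{-2}$, which bounds $t$.

### 5.5 Test directions

**Lemma 5.5.** *In Setting S, let $W$ and $B$ be $\Theta$-measurable contractions. There is a flat vector $w$ for which the following hold up to errors:*

$$
\begin{aligned}
&\text{(a)}&&D(w)\le2\mathcal E(W),\\
&\text{(b)}&&\|q(z,w)-q(x,H^TWx)\|\le M\|z-Hx\|+2\mathcal E(H)^{1/2},\\
&\text{(c)}&&\|q(w)-q(x,W^TWx)\|\le2\mathcal E(W)^{1/2},\\
&\text{(d)}&&\|q(x,H^TWx)\|\le2\|H^TW\|_2\quad\text{and}\quad\|q(x,Bx)\|\le2,\\
&\text{(e)}&&\big|\langle\rho,q(x,Bx)\rangle-2\tau\big((H^TH-I)B\big)\big|\le2\|z-Hx\|\,\|H\|_2 .
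\end{aligned}
$$

*Proof.* Apply Lemma 5.2 to $I$, $H/L$, $W$, $H^TW/L$, $W^TW$ and $B$, and set $w=Wx'$. We have $LM\sqrt a\lesssim M^{-13}$. So $x$ may be replaced by $x'$ throughout, and norms of quadratic expressions in $x'$ may be computed from (5.5). Inner products of expressions with bounded coefficients follow by polarization.

For (a), we get $\|w\|^2\approx\|W\|_2^2$ and $\langle y,q(w)\rangle\approx2\langle W,\Phi W\rangle$. Now use (5.2).

For (b), flatness gives $\|q(z-Hx',w)\|\le M\|z-Hx'\|$. The difference $q(H\gamma,W\gamma)-q(\gamma,H^TW\gamma)$ has coefficients $B_r=(H^TQ_r-Q_rH^T)W$. By (5.5), its mean square is at most $4\mathcal E(H)+4\delta L^2$.

Part (c) is the same computation with $W$ in place of $H$. Part (d) follows directly from (5.5).

For (e), polarization gives $\langle y,q(x,Bx)\rangle\approx2\sum_r\tau(Q_r^2B)\approx2\tau(B)$. By Lemma 5.3,

$$
\langle q(z),q(x,Bx)\rangle\approx2\langle Hx,HBx\rangle+2\langle z-Hx,HBx\rangle .
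$$

Apply (5.8) to both terms. ∎

### 5.6 Stationary points with a small penalty

**Lemma 5.6.** *With probability at least $1-3n^{-2}$, the following holds for all $\Lambda\in[M^4,M^8]$ and $\alpha\in[1/M,1]$. If $z$ is $\delta$-stationary for $F_\Lambda$, with $F_\Lambda(z)\le3$ and $\Lambda D(z)\le\alpha$, then $\|q(z)-y\|^2\lesssim\alpha^{1/4}$.*

*Proof.* We use the selection argument inside $\Omega_1$. The test matrices below are functions of $H$, so they are $\Theta$-measurable. Fix a realization on which all the associated errors are $O(M^{-10})$. By (5.10), Lemma 5.4 and (5.8),

$$
\|z-Hx\|^2+\mathcal E(H)\lesssim\alpha/\Lambda,\qquad\|H\|_2\lesssim1,\qquad\|\rho\|\lesssim1 .
$$

The right sides of (b) and (e) are therefore $O(\alpha)$.

Suppose a test matrix satisfies $\mathcal E(W)\lesssim k^2\mathcal E(H)$ with $k\ge1$. Then the right side of (c) is $O(k\alpha)$. Part (a), and (5.9) applied to $z\pm w$, give

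$$
\Lambda D(w)\lesssim k^2\alpha,\qquad\Lambda|D(z,w)|\lesssim k^2\alpha. \tag{5.11}
$$

*Step 1: $H$ is close to a partial isometry.* Obtain $W$ by applying $\sigma\mapsto\sigma(\sigma^2-1)/(1+\sigma^2)^2$ to the singular values $\sigma_i$ of $H$. Both $W$ and $H^TW$ are contractions, and $\mathcal E(W)\lesssim\mathcal E(H)$. Insert (b), (e) with $B=H^TW$, and (5.11) into the gradient formula (5.3). This gives

$$
\frac1n\sum_i\frac{\sigma_i^2(\sigma_i^2-1)^2}{(1+\sigma_i^2)^2}\lesssim\alpha .
$$

Each summand is at least $c\min(\sigma_i,|\sigma_i-1|)^2$. Rounding the singular values to $0$ or $1$ thus produces a partial isometry $V$ with $\|H-V\|_2\lesssim\sqrt\alpha$.

*Step 2: a short word maps part of the kernel to the cokernel.* Put $p=I-V^TV$, $p'=I-VV^T$ and $\beta=\tau(p)$. We claim that $\beta\lesssim\alpha^{1/4}$, and we may assume $\beta>0$. The argument is a form of Poincaré recurrence.

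Let $b_j=\|(V^T)^jp\|_2^2$. Then

$$
b_0=\beta,\qquad b_j=\|V^j\|_2^2-\|V^{j+1}\|_2^2,\qquad b_j-b_{j+1}=\|p'(V^T)^jp\|_2^2 .
$$

So the $b_j$ are nonincreasing and have sum at most one. With $k=\lceil2/\beta\rceil$ we get $b_k\le\beta/2$. Consequently, for some $j<k$, the matrix $W_0=p'(V^T)^jp$ obeys

$$
\|W_0\|_2^2\ge\frac\beta{2k}\ge\frac{\beta^2}6,\qquad V^TW_0=0,\qquad VW_0^T=0 .
$$

*Step 3: the curvature in that direction.* Let $\tilde H$ be $H$ with its singular values clipped at one, and set

$$
W=(I-\tilde H\tilde H^T)(\tilde H^T)^j(I-\tilde H^T\tilde H).
$$

This is a contraction with $\mathcal E(W)\lesssim k^2\mathcal E(H)$ and $\|W-W_0\|_2\lesssim k\sqrt\alpha$. Comparing with $V$ and $W_0$ gives

$$
\|H^TW\|_2+\|HW^T\|_2\lesssim k\sqrt\alpha .
$$

By (b) and (d), $\|q(z,w)\|^2\lesssim k^2\alpha$. By (c), and (e) with $B=W^TW$,

$$
\langle\rho,q(w)\rangle=-2\|W\|_2^2+O(k^2\alpha).
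$$

The Hessian formula (5.4), with (5.11) and stationarity, now forces $\|W\|_2^2\lesssim k^2\alpha$. Hence $\beta^2\lesssim k^2\alpha\lesssim\alpha/\beta^2$, which proves the claim.

*Step 4: the residual.* Formula (5.3) with $w=z$, together with (5.10), gives $\langle\rho,q(z)\rangle\lesssim\alpha$. Part (e) with $B=I$ gives

$$
-\langle\rho,y\rangle=2-2\|H\|_2^2+O(\alpha)\lesssim\beta+\sqrt\alpha .
$$

The two left sides add up to $\|\rho\|^2$. ∎

### 5.7 Proof of Theorem 3.2

Work on $\Omega_1$ and on the event of Lemma 5.6. Let $z_j$ be the point recorded at $\Lambda_j=2^{-j}M^8$, and put $f_j=F_{\Lambda_j}(z_j)$. Then $f_0\le\|y\|^2\le5/2$, and

$$
f_{j+1}\le F_{\Lambda_{j+1}}(z_j)=f_j-\tfrac12\Lambda_jD(z_j).
$$

There are about $4\log_2M$ stages. By (5.10) and induction, all objective values stay between $-CM^{-2}$ and $3$. Summing the last display shows that $\Lambda_jD(z_j)\lesssim1/\log M$ for some $j$. Lemma 5.6 then gives

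$$
\|q(z_j)-y\|^2\lesssim(\log M)^{-1/4}.
$$

The output has a residual no larger than this. Its norm bound follows from $D(z)\le3M^{-4}$ and $\|y\|^2\le2+1/M$.

By (5.10), the iterates stay in a ball of constant radius. On twice that ball, the first three derivatives of $F_\Lambda$ are bounded by $\operatorname{poly}(n)$. At a point that is not $\delta$-stationary, a gradient step or a negative-curvature step of inverse polynomial length lowers $F_\Lambda$ by $1/\operatorname{poly}(n)$. This bounds the number of steps. ∎

### 5.8 Proof of Theorem 3.3

As an operator on matrices, $\Phi$ satisfies $\operatorname{tr}\Phi^2=\operatorname{tr}G^2\le\delta n$. So it has at most $4\delta n$ eigenvalues above $1/2$. By (5.2), an orthogonal matrix of energy at most $C\sqrt\epsilon$ lies within $O(\epsilon^{1/4})$ of the span of the corresponding eigenvectors, in the norm $\|\cdot\|_2$. These orthogonal matrices therefore have an $O(\epsilon^{1/4})$-net $\mathcal U$ of the stated size.

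Now use the selection argument. The hypotheses on $z$ give $D(z)\lesssim\epsilon$, so Lemma 5.4 gives $\|z-Hx\|^2+\mathcal E(H)\lesssim\epsilon$. Parts (d) and (e) of Lemma 5.5, with $B=\operatorname{sign}(H^TH-I)$, give $\tau|H^TH-I|\lesssim\sqrt\epsilon$.

Since $(\sigma-1)^2\le|\sigma^2-1|$, an orthogonal polar factor of $H$ lies within $O(\epsilon^{1/4})$ of $H$. Its energy is thus $O(\sqrt\epsilon)$. Let $U$ be the element of $\mathcal U$ nearest to $H$. It is $\Theta$-measurable, so by (5.8),

$$
\|(H-U)x\|^2\approx\|H-U\|_2^2\lesssim\sqrt\epsilon .\qquad∎
$$

## Appendix A. Proofs for phase retrieval

Notation in this appendix is independent of Section 5. We use only Lemma 5.1, which applies equally to complex Gaussian signals.

### A.1 Preliminaries

Give the index $r$ mass $\mu_r=\|a_r\|^2/n$. Integrals and norms of functions of $r$ refer to this probability measure. The map $z\mapsto\hat z$, with $\hat z(r)=\sqrt n\,a_r^*z/\|a_r\|$, is an isometry onto a subspace $\mathcal H\subset L^2(\mu)$.

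Put $K(r,r')=a_r^*a_{r'}/\|a_r\|\|a_{r'}\|$. The projection $\Pi$ onto $\mathcal H$ has kernel $nK$. The field $\gamma=\hat\xi$, with $\xi\sim\mathcal{CN}(0,I/n)$, has covariance $K$. Since $R\ge1/\delta$,

$$
n\int|K(r,\cdot)|^2=1,\qquad n\iint|K|^4\le\delta,\qquad n\iint|K|^3\le\sqrt\delta. \tag{A.1}
$$

For any random function $\varphi$,

$$
\mathbb E\|\Pi\varphi\|^2=n\iint K(r,r')\,\mathbb E\big[\varphi(r')\overline{\varphi(r)}\big]. \tag{A.2}
$$

Let $B_+$ and $B_-$ have kernels $n|K|^2$ and $nK^2$. They are positive semidefinite contractions with $\operatorname{tr}B_\pm^2\le\delta n$.

A pair of functions $T=(h,k)$ acts pointwise by the real-linear maps $Tu=hu+k\bar u$. Put $\|T\|^2=\|h\|^2+\|k\|^2$. For fixed $T$, formula (A.2) gives

$$
\begin{aligned}
\mathcal E(T):=\mathbb E\|(I-\Pi)T\gamma\|^2&=\|T\|^2-\langle B_+h,h\rangle-\langle B_-k,k\rangle\\
&=\frac n2\iint|K|^2\big(|h(r)-h(r')|^2+|k(r)-\omega k(r')|^2\big),
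\end{aligned}\tag{A.3}
$$

where $\omega=(\operatorname{sgn}K(r,r'))^2$. The gap $\theta$ is the best constant in

$$
\mathcal E(T)\ge\theta\Big(\big\|h-{\textstyle\int}h\big\|^2+\|k\|^2\Big). \tag{A.4}
$$

Since $\mathbb E|\langle\gamma,\varphi\rangle|^2\le\|\varphi\|^2/n$ for fixed $\varphi$, we also have the pointwise bound

$$
\mathbb E|\Pi T\gamma|^2\le B_+(|h|^2+|k|^2). \tag{A.5}
$$

### A.2 The initialization

**Lemma A.1.** *For every $x\ne0$, Algorithm 2 gives $\mathbb E\|\mathcal A(X)-y\|_1\lesssim\delta\|x\|^2$.*

*Proof.* Assume $\|x\|=1$. Put $Y_i=(S_{i+1}-S_i)/\delta$ and $W_i=e^{S_i}/\operatorname{tr}e^{S_i}$. Then $\|Y_i\|\le1$, and the Golden–Thompson inequality gives

$$
\operatorname{tr}e^{S_{i+1}}\le\big(1+\delta\operatorname{tr}(W_iY_i)+\delta^2\big)\operatorname{tr}e^{S_i}.
$$

Since $x^*S_{N+1}x\le\log\operatorname{tr}e^{S_{N+1}}$, the average of $\operatorname{tr}Y_i(xx^*-W_i)$ is at most $2\delta$. Also,

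$$
\|p-\mathcal A(X_i)\|_1=\operatorname{tr}Y_i(xx^*-X_i)\le\operatorname{tr}Y_i(xx^*-W_i)+\|\mathcal A(W_i-X_i)\|_1 .
$$

Each entry of $\mathcal A(ZZ^*)/(\ell\operatorname{tr}e^{S_i})$ is the corresponding entry of $\mathcal A(W_i)$ times an average of $\ell$ standard exponentials. Normalizing at most doubles the $\ell_1$ error. So the last term has expectation at most $2\ell^{-1/2}\le2\delta$.

Finally, $\|S_i\|\le N\delta$. Replacing the exponential by a Taylor polynomial of degree $O(N\delta)$ changes $X_i$ by $O(\delta)$ in trace norm. This gives the stated operation count. ∎

Rescale so that $\hat x=v=b+\gamma$, with $b\in\mathcal H$ fixed. Thus $b=0$ in Theorem 4.1 and $b=\hat x_0/\sigma$ in Theorem 4.2. Put $M=\delta^{-1/130}$ and $\beta^2=1+\|b\|^2$. The choice of $\delta$ ensures $\beta^2\le M$.

Let $g=\hat z_0$. Given $(\xi,X)$, we can write $g(r)=\sqrt{t(r)}\,\zeta(r)$ with each $\zeta(r)$ a standard complex Gaussian. By Lemma A.1,

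$$
\mathbb E\big\|\sqrt t-|v|\big\|^2\le\mathbb E\big\|t-|v|^2\big\|_1\lesssim\delta\beta^2. \tag{A.6}
$$

Let $U=\{|b|^2\le M\}$, so that $\mu(U^c)\le\beta^2/M$. Write $[\cdot]_M$ for radial clipping at $M$, and put $\gamma'=[\gamma]_M$ and $g'=1_U[g]_M$. On $U$,

$$
(|g|-M)_+\le\Big(\big|\sqrt t-|v|\big|+(|\gamma|-\sqrt M)_+\Big)|\zeta|+(2\sqrt M|\zeta|-M)_+ .
$$

Therefore

$$
\mathbb E\|\gamma-\gamma'\|^2+\mathbb E\|1_Ug-g'\|^2\lesssim\delta M. \tag{A.7}
$$

### A.3 Integration by parts

Let $w$ be one of the weights $1$, $b$, $b^2$, $|b|^2-1$, $B_+1_{U^c}$, multiplied by $1_U$. Consider the monomials $F=w\,e_1'\cdots e_d'$, where $d\in\{2,3\}$, each $e_i$ is one of $g,\bar g,\gamma,\bar\gamma$, and a prime denotes the clipped version. Let $F_i$ be $F$ with the factor $e_i'$ omitted. From now on, $\approx$ means equality up to $O(1/M)$.

**Lemma A.2.** *There is a random variable $\Theta$ of cost $O(M^{-80})$ such that, for all these monomials,*

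$$
\mathbb E\int\bar\gamma'F\approx\sum_i\mathbb E\int\mathbb E[F_i\mid\Theta]\;\mathbb E[\bar\gamma'e_i'\mid\Theta].
$$

*Proof.* Each $F_i$ is bounded by $M^3$. The operators $B_\pm$ have $O(\delta nM^{40})$ eigenvalues above $M^{-20}/16$. Using a net in the corresponding eigenspaces, partition the $L^2$ ball of radius $M^3$ into $\exp(O(\delta nM^{41}))$ cells of diameter at most $M^{-7}$ for both seminorms $\|B_\pm^{1/2}\cdot\|$.

Let $\Theta$ record the cell of every $F_i$. It has the stated cost, and $\varphi_i=\mathbb E[F_i\mid\Theta]$ satisfies

$$
\|B_\pm^{1/2}(F_i-\varphi_i)\|\le M^{-7}.
$$

Put $D=F-\sum_i\varphi_ie_i'$, so that $|D|\le4M^4$. By (A.7), it suffices to show $\mathbb E\langle\Pi D,\gamma\rangle\approx0$.

Take $s=M^6$. Let $\Gamma_i$ be fresh independent copies of $\gamma$, conjugated when $e_i$ is $\bar g$ or $\bar\gamma$. Substituting $e_i'+s\Gamma_i$ for $e_i'$ changes $D$ by

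$$
s\sum_i(F_i-\varphi_i)\Gamma_i+\text{terms containing at least two of the }\Gamma_i .
$$

By (A.1) and (A.2), the projection of this change has root mean square $O(sM^{-7}+s^3M^2\delta^{1/4})=O(1/M)$.

Now put $Z_i=e_i+s\Gamma_i$ and

$$
\tilde D=w\prod_i[Z_i]_{s^2}-\sum_i\varphi_iZ_i .
$$

Replacing $Z_i$ by $e_i'+s\Gamma_i$ changes $\tilde D$ by $O(Ms^4\sqrt{\delta M})$ in root mean square, by (A.7). After this replacement, the clipping acts only where some $|\Gamma_i|\ge s-1$, so its effect is exponentially small. Hence $\mathbb E\|\Pi D-\Pi\tilde D\|^2\lesssim M^{-2}$.

Project $\Pi\tilde D$ onto the ball of radius $4M^4$. The result $V$ is at least as close to $\Pi D$. It is a function of $(\Theta,Z_1,\dots,Z_d)$, which has cost $O(M^{-80}+M/s^2)=O(M^{-11})$. Lemma 5.1 gives $\mathbb E|\langle V,\gamma\rangle|\lesssim M^4M^{-11/2}$. ∎

### A.4 Structure of the initial point

Define $T=(h,k)$ by $h=\mathbb E[g'\bar\gamma'\mid\Theta]$ and $k=\mathbb E[g'\gamma'\mid\Theta]$. These functions are supported on $U$ and bounded by $M^2$.

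**Lemma A.3.** *We have*

$$
\mathbb E\|T\|^2\lesssim1,\qquad\mathbb E\|1_Ug-Tv\|^2\lesssim M^{-1},\qquad\mathbb E\,\mathcal E(T)\lesssim\beta^2M^{-1/2}.
$$

*Proof.* By Lemma 5.1, the quantities $\gamma'$, $\gamma'^2$ and $|\gamma'|^2-1$ are negligible when integrated against a $\Theta$-measurable function bounded by $M^6$. Put $p=\mathbb E[g'\mid\Theta]$. Lemma A.2, applied to $w|g'|^2$, $w\gamma'|g'|^2$ and $w\bar\gamma'|g'|^2$, then gives

$$
\begin{aligned}
\mathbb E\int w\,\bar\gamma'|g'|^2&\approx\mathbb E\int w\,(\bar ph+p\bar k),\\
\mathbb E\int w\,(|\gamma'|^2-1)|g'|^2&\approx\mathbb E\int w\,(|h|^2+|k|^2),\\
\mathbb E\int w\,\bar\gamma'^2|g'|^2&\approx2\,\mathbb E\int w\,h\bar k .
\end{aligned}\tag{A.8}
$$

Expand the square and condition on $\Theta$:

$$
\mathbb E\|g'-T(b+\gamma')\|^2\approx\mathbb E\int\Big[|g'|^2+(|b|^2-1)(|h|^2+|k|^2)-2\operatorname{Re}\big(b(\bar ph+p\bar k)\big)+2\operatorname{Re}(b^2h\bar k)\Big].
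$$

By (A.8), the right side is $\approx\mathbb E\int_U\lambda|g'|^2$, where

$$
\lambda=1+(|b|^2-1)(|\gamma'|^2-1)-2\operatorname{Re}(b\bar\gamma')+\operatorname{Re}(b^2\bar\gamma'^2).
$$

The weight $\lambda$ depends only on $\xi$ and is $O(M^3)$ on $U$. So (A.6) and (A.7) let us replace $|g'|^2$ by $t$, and then by $|b+\gamma|^2$. Removing the clipping from $\lambda$ has an exponentially small effect. Without clipping,

$$
\mathbb E\,\lambda|b+\gamma|^2=(1+|b|^2)+(|b|^2-1)-2|b|^2=0 .
$$

This proves the second claim. The same replacements in the middle line of (A.8) give

$$
\mathbb E\int w\,(|h|^2+|k|^2)\approx\int w. \tag{A.9}
$$

With $w=1_U$, this proves the first claim.

For the third claim, put $f=\Pi T\gamma$. By the definition of $T$, and because $g\in\mathcal H$,

$$
\mathbb E\|T\|^2\approx\mathbb E\langle g,f\rangle=\mathbb E\|f\|^2+\mathbb E\langle Tb,f\rangle+\mathbb E\langle1_Ug-Tv,f\rangle+\mathbb E\langle1_{U^c}g,f\rangle .
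$$

We bound the four terms in turn.

- By Lemma 5.1 and (A.3), the first is $\approx\mathbb E\|T\|^2-\mathbb E\,\mathcal E(T)$.
- By Lemma 5.1, the second is $\approx0$.
- By the second claim, the third is $O(M^{-1/2})$.
- Lemma 5.1, (A.5), and (A.9) with $w=1_UB_+1_{U^c}$ give $\mathbb E\|1_{U^c}f\|^2\lesssim\beta^2/M$. So the fourth is $O(\beta^2M^{-1/2})$. ∎

### A.5 Proof of Theorem 4.1

Here $b=0$. Put $\alpha=c\epsilon^2$. The choice of $\delta$ makes $M$ larger than any required fixed power of $1/\alpha$.

*Step 1: $T$ is mostly invertible.* Call an index *good* if both singular values of $T(r)$ lie in $[\alpha^2,1/\alpha]$. By Markov's inequality, the upper bound fails on a set of expected measure $O(\alpha^2)$.

For the lower bound, consider $\chi(u)=\int(3\alpha^2|\gamma|-|u|)_+$. Since $|g|=\sqrt t\,|\zeta|$, (A.6) gives $\mathbb E\chi(g)\lesssim\alpha^6$. Lemmas A.3 and 5.1 then give $\mathbb E\,\mathbb E_0\chi(T\gamma)\lesssim\alpha^6$.

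At an index where only the lower bound fails, $|Tu|\le2\alpha^2|u|$ on a sector of angle $\alpha^3$. The integrand of $\chi(T\gamma)$ there has $\mathbb E_0$-mean at least $c\alpha^5$. Hence the indices that are not good have expected measure $O(\alpha)$.

*Step 2: the iteration acts pointwise.* Let $\psi(u,\varrho)=2\varrho^2u/(\varrho^2+|u|^2)$. This function is Lipschitz, and $|\psi|\le|\varrho|$. The update (4.1) reads $g_{j+1}=\Pi\psi(g_j,|\gamma|)$.

For a real-linear map $S$ of $\mathbb C$, let $\mathcal P(S)$ be the degree-one Hermite component of $u\mapsto\psi(Su,|u|)$. Put $T_0=T$ and $T_{j+1}=\mathcal P(T_j)$. The map $\mathcal P$ is Lipschitz and commutes with left and right multiplication by isometries. In particular, it commutes with $(h,k)\mapsto(h,\omega k)$. By (A.3), $\mathcal E(T_{j+1})\lesssim\mathcal E(T_j)$.

The remainder $\psi(Su,|u|)-\mathcal P(S)u$ is odd, has mean square at most one, and contains only Hermite degrees three and higher. Its correlation between two indices is thus at most $|K|^3$. By (A.1) and (A.2),

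$$
\mathbb E_0\|\Pi\psi(T_j\gamma,|\gamma|)-T_{j+1}\gamma\|^2\le\delta+\mathcal E(T_{j+1}).
$$

Lemma 5.1, Lemma A.3 and induction yield

$$
\mathbb E\|g_j-T_j\gamma\|^2+\mathbb E\,\mathcal E(T_j)\le C^{j+1}M^{-1/2}. \tag{A.10}
$$

*Step 3: the pointwise dynamics.* Let $S$ have singular values $\sigma_1,\sigma_2$, and put $p_i=\sqrt{1+\sigma_i^2}$. The average of $\cos^2\phi/(p_1^2\cos^2\phi+p_2^2\sin^2\phi)$ over $\phi$ is $1/(p_1(p_1+p_2))$. So $\mathcal P(S)$ has singular values

$$
\sigma_i'=\frac{4\sigma_i}{p_i(p_1+p_2)} .
$$

Bessel's inequality gives $\sigma_1'^2+\sigma_2'^2\le2$. After one step, therefore, $p_1+p_2\le2\sqrt2$, and from then on

$$
\sigma_i'^{-2}-1\le\tfrac12(\sigma_i^{-2}-1).
$$

At a good index, the first step leaves $\sigma_i\ge\alpha^4$. After $j=\lceil9\log_2(1/\alpha)\rceil+1$ steps, both $\sigma_i^2$ lie in $[1-\alpha,1+\alpha]$.

Let $T_*(r)$ be an isometry nearest to $T_j(r)$. Then $\mathbb E\|T_j-T_*\|^2\lesssim\alpha$. With (A.10) and Lemma 5.1, this gives

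$$
\mathbb E\|g_j-T_*\gamma\|^2+\mathbb E\,\mathcal E(T_*)\lesssim\alpha .
$$

Since $|T_*\gamma|=|\gamma|$, Cauchy–Schwarz proves the first assertion.

For the second, write $T_*=(h_*,k_*)$ and $c_*=\int h_*$. By (A.4), $1-|c_*|^2\le\mathcal E(T_*)/\theta$. So $T_*$ is within squared distance $2\mathcal E(T_*)/\theta$ of the constant phase $\operatorname{sgn}c_*$. Lemma 5.1 gives $\mathbb E\operatorname{dist}^2(z,x)\lesssim\alpha/\theta$. ∎

### A.6 Proof of Theorem 4.2

The first part of the next lemma is a simple case of the norm equivalences studied in [16].

**Lemma A.4.** *If the frame is $\kappa$-stable and $n\ge C$, then $\|u\|\le2\kappa\|u\|_1$ for all $u\in\mathcal H$, and $\theta\gtrsim\kappa^{-4}$.*

*Proof.* Applying stability to the pair $\gamma\pm u$ gives

$$
\|\operatorname{Re}(\bar\gamma u)\|_1\ge\kappa^{-1}\big(\|\gamma\|\|u\|-|\langle\gamma,u\rangle|\big). \tag{A.11}
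$$

Taking expectations with $u$ fixed proves the first claim.

Next let $h$ be real, with $\int h=0$, $\|h\|=1$ and $e=\mathcal E(h,0)\le1/2$. Put $u=\Pi(ih\gamma)$. Since $\operatorname{Re}(\bar\gamma\,ih\gamma)=0$, the left side of (A.11) has mean at most $\sqrt e$. The vector $u$ is Gaussian with $\mathbb E\|u\|^2=1-e$, so $\mathbb E\|u\|\ge c$. Also $\mathbb E(\|\gamma\|-1)^2\le1/n$ and $\mathbb E|\langle\gamma,u\rangle|^2\le1/n$. The right side thus has mean at least $c/\kappa$, and $e\gtrsim\kappa^{-2}$. This bounds the gap of the real operator $B_+$.

Finally, let $\|k\|=1$ and $e=\mathcal E(0,k)$. By (A.3), $\mathcal E(|k|,0)\le e$, so the previous paragraph gives $\||k|-1\|^2\lesssim\kappa^2e$. For $u=\Pi(k\bar\gamma)$, it follows that

$$
\mathbb E\big\||u|^2-|\gamma|^2\big\|_1\lesssim\kappa\sqrt e .
$$

By stability, the left side is at least $\kappa^{-1}\mathbb E(\|\gamma\|^2-2|\langle u,\gamma\rangle|)$. Since $\mathbb E|\langle u,\gamma\rangle|^2\le2/n$, we get $e\gtrsim\kappa^{-4}$. ∎

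Put $c_0=\int h$. We have

$$
g-c_0v=(1_Ug-Tv)+1_{U^c}g+(h-c_0)v+k\bar v .
$$

Bound each term in $L^1$ by Cauchy–Schwarz, using Lemma A.3 and (A.4). Lemma A.4 then gives

$$
\mathbb E\|g-c_0v\|\le2\kappa\,\mathbb E\|g-c_0v\|_1\lesssim\eta:=\kappa^3\beta^2M^{-1/4}.
$$

Pointwise, $\sqrt t\,|\operatorname{sgn}g-\operatorname{sgn}(c_0v)|\le2|g-c_0v|/|\zeta|$. Use this where $|\zeta|\ge\sqrt\eta$, and use the bound $2\sqrt t$ elsewhere. Together with (A.6), this gives

$$
\mathbb E\operatorname{dist}(z_1,x)\le\mathbb E\big\||v|\,(\operatorname{sgn}g-\operatorname{sgn}(c_0v))\big\|\lesssim\beta\sqrt\eta .
$$

In our scaling, $\beta^2\le2/\sigma^2$, and $\|x\|\ge1/2$ except with probability $O(1/n)$. By Markov's inequality and the choice of $\delta$, we have $\operatorname{dist}(z_1,x)\le\|x\|/2\kappa$ with probability at least $1-\epsilon$.

The remaining step is the standard argument for sharp weakly convex losses [12, 13]. Align the phase of $x$ with the current iterate $z$. Put $e=z-x$, and assume $\|e\|\le\|x\|/2\kappa$. Define

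$$
f=\big\||Az|^2-y\big\|_1,\qquad Y=\sum_r\operatorname{sign}(|a_r^*z|^2-y_r)\,a_ra_r^* .
$$

Stability gives $f\ge\|e\|\|x\|/\kappa\ge2\|e\|^2$. Since $\|Y\|\le1$,

$$
2\operatorname{Re}(e^*Yz)=f+e^*Ye\ge f/2,\qquad\|Yz\|\le\tfrac32\|x\| .
$$

The update therefore lowers $\|e\|^2$ by at least $f^2/(36\|x\|^2)\ge\|e\|^2/(36\kappa^2)$. Induction completes the proof. ∎
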